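# The Opacity of the Microwave Background in Palatini Ricci-Tensor-Squared Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the propagation of light when a function $f(\mathbf R^{ab}\mathbf R_{ab})$ is added to the Einstein–Hilbert action and the connection is varied independently of the metric. The field equations turn the cosmic microwave background into a random refractive medium. We calculate its scattering kernel in closed form, and show that smooth matter of any density leaves at least a known fraction of the scattering in place. We then derive two inequalities which the light curve of a distant transient must obey, whatever its intrinsic shape. For $f=\alpha(\mathbf R^{ab}\mathbf R_{ab})^\beta$ with $|\beta|\ll1$, type Ia supernovae and GRB 090510 give $|\beta|<3\times10^{-18}$. This is twelve orders of magnitude below the limit of Li, Barrow and Mota from the matter power spectrum. It cannot be evaded by a compensating anisotropic stress in the dark matter, and it holds for both smooth and particulate matter. For particulate matter it tightens to $3\times10^{-19}$.

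## I. Introduction

Late-time cosmic acceleration can be produced by adding nonlinear curvature terms to the gravitational action. In the Palatini approach such terms bring no new dynamical field, and act instead through an algebraic dependence of the metric on the local matter. Lagrangians built from $\mathbf R^{ab}\mathbf R_{ab}$ were applied to cosmology in Ref. [1]. Li, Barrow and Mota [2] studied $\mathbf R+f(\mathbf R^{ab}\mathbf R_{ab})$ and found that cold dark matter acquires an effective sound speed, as it does in Palatini $f(\mathbf R)$ gravity [3]. For a power law with exponent $\beta$ they estimated $|\beta|\lesssim10^{-5}$ from the matter power spectrum.

This limit can be escaped in two ways. As Ref. [2] notes, an anisotropic stress of the kind proposed by Koivisto [4] can cancel the sound speed. More seriously, the limit treats matter as a smooth fluid. Following Flanagan [5], Li, Mota and Shaw [6] showed that particles separated by vacuum move as in general relativity (GR) with a cosmological constant. For such matter the power spectrum does not constrain $\beta$ at all.

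Other tests have been developed for related theories. They use atomic levels [6], particle collisions [5, 7, 8] and the speed of gravitational waves [9]. The first two probe densities at which the power-law correction has switched off. The third, applied to this model, reaches only $10^{-14}$ or $10^{-11}$, depending on how matter is distributed. We return to these tests in Sec. V.

In this work we use the cosmic microwave background (CMB) as the source of the metric deformation. It fills space whatever the structure of matter, and its density is well below that of the dark energy. Ref. [6] already pointed out that radiation must be averaged differently from particles, and that Ricci-squared terms alter the propagation of photons. It is also known that such theories are equivalent to GR with a nonlinear electrodynamics [10]. The transparency of the CMB has been used before to study photon–photon interactions [11], and other effects of nonlinear or metric-affine electrodynamics on light are treated in Ref. [12]. Our contributions are the scattering kernel for this theory, its lower bound in matter, the light-curve inequalities and the resulting limit on $\beta$.

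Sec. II derives the equations obeyed by light and Sec. III the scattering rate. Sec. IV turns this rate into observational constraints, and Sec. V contains our discussion and conclusions. The statistics of the blackbody field are derived in the Appendix.

We use the signature $(-,+,+,+)$, Heaviside units with $c=\hbar=k_B=1$, and $\kappa=8\pi G$. All fields are classical. Numerical values refer to a flat universe with $\Omega_m=0.315$, $H_0=67.4\ \mathrm{km\,s^{-1}Mpc^{-1}}$ and CMB temperature $T_0=2.35\times10^{-4}$ eV [13].

## II. Field Equations for Light in $f(\mathbf R^{ab}\mathbf R_{ab})$ Gravity

### A. The Model

The action is

$$
\int d^4x\sqrt{-g}\left[\frac{\mathbf R+f(S)}{2\kappa}+\mathcal L_m\right],\qquad S=\mathbf R^{ab}\mathbf R_{ab},\tag{1}
$$

where $\mathbf R_{ab}$ is the symmetric Ricci tensor of the independent connection, and matter couples only to $g_{ab}$. With $f_S=df/dS$, the field equations are [2]

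$$
\mathbf R_{ab}+2f_S\,\mathbf R_a{}^c\mathbf R_{cb}-\tfrac12(\mathbf R+f)g_{ab}=\kappa T_{ab},\tag{2}
$$

$$
\sqrt{-q}\,q^{ab}=\sqrt{-g}\,\big(g^{ab}+2f_S\mathbf R^{ab}\big).\tag{3}
$$

The connection is the Levi-Civita connection of $q_{ab}$.

In vacuum $\mathbf R_{ab}=\Lambda g_{ab}$, where $\Lambda=2f_S\Lambda^2-f/2$ at $S=4\Lambda^2$. We identify $\rho_\Lambda=\Lambda/\kappa$ with the observed dark energy density, $2.52\times10^{-11}\ \mathrm{eV}^4$. We also rescale $q_{ab}$ by a constant so that it equals $g_{ab}$ in vacuum. For $f=\alpha S^\beta$ the vacuum condition fixes $\alpha$, and gives

$$
f=-\frac{2\Lambda}{1-\beta},\qquad \Lambda f_S=-\frac{\beta}{2(1-\beta)}\qquad\text{at } S=4\Lambda^2 .\tag{4}
$$

The metric $q_{ab}$ obeys Einstein's equations with a modified source [6, 10], so it is smooth on small scales. Radiation of density $\rho_\gamma$ and temperature $T$ perturbs it by about $\kappa\rho_\gamma/T^2$. The algebraic perturbation of $g_{ab}$ found below is about $\beta\rho_\gamma/\rho_\Lambda$. The ratio of the two is $10^{-58}/|\beta|$, so we take $q_{ab}$ to be the Friedmann metric and work in its local inertial frames.

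Let $t_{ab}$ be the Maxwell stress tensor, and define

$$
X=\tfrac12(E^2-B^2),\qquad Y=\mathbf E\cdot\mathbf B,\qquad U=\tfrac12(E^2+B^2).
$$

Then $t^a{}_a=0$ and $t^{ab}t_{ab}=4(X^2+Y^2)$. The Maxwell action is conformally invariant. Hence, if $g^{ab}\propto q^{ab}+h^{ab}$ with $h^{ab}$ small, Maxwell's equations on $g_{ab}$ follow from the Lagrangian

$$
X-\tfrac12h^{ab}t_{ab}\tag{5}
$$

on $q_{ab}$, with $h^{ab}$ held fixed when the potential is varied.

### B. Radiation between Particles

If matter consists of well-separated particles, then $T_{ab}=t_{ab}$ almost everywhere. Linearizing Eq. (2) about the vacuum shows that the trace-free part of $\mathbf R_{ab}$ is $\kappa t_{ab}/(1+4\Lambda f_S)$. The trace affects only the conformal factor. Equation (3) then gives

$$
q^{ab}\propto g^{ab}+\eta_0t^{ab},\qquad
\eta_0=\frac{2\kappa f_S}{(1+2\Lambda f_S)(1+4\Lambda f_S)}\bigg|_{S=4\Lambda^2}.\tag{6}
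$$

For the power law,

$$
\eta_0\rho_\Lambda=-\frac{\beta(1-\beta)}{(1-2\beta)(1-3\beta)}\simeq-\beta .\tag{7}
$$

With $h^{ab}=-\eta_0t^{ab}$, the correction in Eq. (5) varies as $\frac12\eta_0t^{ab}\delta t_{ab}=\frac14\eta_0\,\delta(t^{ab}t_{ab})$. Light is therefore governed by

$$
\mathcal L=X+\eta_0(X^2+Y^2).\tag{8}
$$

This is the Born–Infeld quartic interaction familiar from Refs. [8, 10]. The neglected terms are smaller by a factor of order $\rho_\gamma/\rho_\Lambda$, which is below $10^{-3}$ on the part of the light path used for our bound.

### C. Radiation in Smooth Matter

Now add dust whose density $\rho$ is smooth over a CMB wavelength, and work to first order in the deviation from GR. On the right of Eq. (3) we may use the GR value

$$
\mathbf R_{ab}=(\Lambda+\tfrac12\kappa\rho)g_{ab}+\kappa\rho\,u_au_b+\kappa t_{ab}.
$$

In the rest frame of the dust this gives

$$
S=S_m+2\kappa^2\rho U+4\kappa^2(X^2+Y^2),\qquad S_m=4\Lambda^2+2\Lambda\kappa\rho+\kappa^2\rho^2 .\tag{9}
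$$

Here $h^{ab}=-2f_S\mathbf R^{ab}$, so the correction in Eq. (5) varies as $f_S\mathbf R^{ab}\delta t_{ab}=\delta f/2\kappa$. The Lagrangian for light is thus $X+f(S)/2\kappa$. Expanding to fourth order in the field and dropping the field-independent term, we obtain

$$
\mathcal L=X+\tfrac12\eta\rho\,U+\eta\,(X^2+Y^2)-\tfrac12\eta\gamma\,U^2 ,\tag{10}
$$

where $\eta=2\kappa f_S$ and $\gamma=-\kappa^2\rho^2f_{SS}/f_S$ are evaluated at $S_m$. For the power law, to leading order in $\beta$,

$$
\eta=\frac{\eta_0}{1+x+x^2},\qquad \gamma=\frac{x^2}{1+x+x^2},\qquad x=\frac{\rho}{2\rho_\Lambda}.\tag{11}
$$

The motion of the dust induced by the radiation is of order $\beta$, so it affects the light only at order $\beta^2$. The same is true of an anisotropic stress chosen to cancel the sound speed of Ref. [2], since that stress is of order $\beta\,\delta\rho$. Equation (10) therefore holds with or without such a stress.

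## III. Scattering by the Microwave Background

### A. The Refractive Index

Consider a weak wave of frequency $\omega\gg T$ travelling along the 3-axis. Write its electric field as $e=e_1+ie_2$, so that its magnetic field is $ie$. Describe the CMB field by

$$
W=(E_1-B_2)+i(E_2+B_1),\quad V=(E_1+B_2)+i(E_2-B_1),\quad Z=E_3+iB_3 .
$$

Then $U=\frac14(|W|^2+|V|^2)+\frac12|Z|^2$, and the wave changes the quantities in Eq. (10) by

$$
\delta X+i\,\delta Y=W\bar e,\qquad \delta U=\mathrm{Re}(V\bar e)+|e|^2 .
$$

The part of $\mathcal L-X$ quadratic in the wave is therefore $N_0|e|^2+\mathrm{Re}(N_1\bar e^2)$, where

$$
N_0=\tfrac12\eta\rho+\eta|W|^2-\tfrac14\eta\gamma\big(|W|^2+2|Z|^2+2|V|^2\big),\qquad N_1=-\tfrac14\eta\gamma V^2 .\tag{12}
$$

To first order the refractive index is $1+N$. In the helicity basis the matrix $N$ has diagonal entries $N_0$ and off-diagonal entries $N_1$ and $\bar N_1$.

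The mean of $N$ is a multiple of the identity and only changes the speed of the wave. Its fluctuation $\delta N$ has a correlation length of order $1/T$, about a millimetre, and scatters the wave through angles of order $T/\omega$.

We use the standard radiative-transfer description of a weakly random medium [14]. The wave receives independent transverse momentum kicks $\mathbf Q$ at the Born rate

$$
\frac{d\Gamma}{d^2Q}=\omega^2\int_{-\infty}^{\infty}ds\int\frac{d^2b}{(2\pi)^2}\,e^{-i\mathbf Q\cdot\mathbf b}\,\big\langle\delta N^\dagger(s,\mathbf b)\,\delta N(0,\mathbf 0)\big\rangle .\tag{13}
$$

Here $s$ labels points on the unperturbed ray and $\mathbf b$ is the transverse displacement. This description requires $\Gamma\ll T$, which we check in Sec. IV C.

Label a CMB mode by its transverse momentum $\mathbf k$ and by its frequency $\nu$ as seen along the ray. Its energy is $(\nu^2+k^2)/2\nu$, so its occupation number is

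$$
n(\nu,\mathbf k)=\sum_{j\ge1}e^{-j\nu/2T}\,e^{-jk^2/2\nu T}.\tag{14}
$$

The Appendix evaluates Eq. (13). The result is independent of the polarization of the wave:

$$
\frac{d\Gamma}{d^2Q}=\frac{2\eta^2\omega^2}{(2\pi)^5}\int_0^\infty\nu^2d\nu\int d^2k\;n(\nu,\mathbf k)\,n(\nu,\mathbf k-\mathbf Q)\,M^2,\tag{15}
$$

$$
M^2=\Big|1-\frac\gamma4(1+2\zeta+2\zeta^2)\Big|^2+\frac{\gamma^2}{8}|\zeta|^4 .\tag{16}
$$

Here $\zeta=(k_1-ik_2)(k'_1+ik'_2)/\nu^2$ and $\mathbf k'=\mathbf k-\mathbf Q$.

### B. The Case of Empty Space

For $\rho=0$ we have $\eta=\eta_0$ and $M=1$. Each term of Eq. (14) is a Gaussian in $\mathbf k$, with integral $(2\pi\nu T/j)e^{-j\nu/2T}$. The convolution in Eq. (15) can therefore be done exactly:

$$
\frac{d\Gamma_0}{d^2Q}=\frac{\eta_0^2\omega^2T^2}{4\pi^3}\sum_{j,l\ge1}\frac1{jl}\int_0^\infty d\nu\,\nu^4e^{-(j+l)\nu/2T}\,\varphi_{\nu T(1/j+1/l)}(\mathbf Q),\tag{17}
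$$

where $\varphi_v$ is the normalized two-dimensional Gaussian with variance $v$ in each component. The total rate is

$$
\Gamma_0=\frac{192}{\pi^3}\,\eta_0^2\omega^2T^7\sum_{j,l\ge1}\frac1{jl(j+l)^5}=0.227\,\eta_0^2\omega^2T^7 .\tag{18}
$$

As a check, Eq. (8) gives a forward photon–photon amplitude $\eta_0(2\omega\nu)^2$. Inserting this in the small-angle quantum collision integral reproduces Eq. (15) with $M=1$, except that $n\,n'$ is replaced by $n(1+n')$. The classical rate is the smaller of the two.

Every term in Eq. (17) is positive, so we may single out a subset of the kicks. We call a kick *marked* if it comes from the term $j=l=1$ with $\nu\ge3T$. A marked kick is Gaussian with variance at least $6T^2$, and such kicks occur at the rate

$$
\Gamma_*=\frac{393\,e^{-3}}{4\pi^3}\,\eta_0^2\omega^2T^7=0.158\,\eta_0^2\omega^2T^7 .\tag{19}
$$

### C. The Case of Smooth Matter

In matter the first term of Eq. (16) can vanish, but the helicity-changing second term then remains. To see this, let $A$ be the modulus in the first term, and set $y=|\gamma||\zeta|^2$. Since $|1+2\zeta+2\zeta^2|\le2+3|\zeta|^2$, we have

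$$
1-\frac{|\gamma|}2\le A+\frac34y\le\sqrt{\frac{11}2}\,\Big(A^2+\frac{y^2}8\Big)^{1/2}=\sqrt{\frac{11}{2}}\,M ,
$$

where the second step is the Cauchy–Schwarz inequality. For any $f$ with $|\gamma|\le2$ it follows that, at every $\mathbf Q$,

$$
\frac{d\Gamma}{d^2Q}\ge w\,\frac{d\Gamma_0}{d^2Q},\qquad w=\frac2{11}\,\frac{\eta^2}{\eta_0^2}\Big(1-\frac{|\gamma|}2\Big)^2 .\tag{20}
$$

The scattering thus splits into two independent Poisson processes: marked Gaussian kicks at the rate $w\Gamma_*$, and a remainder. In empty space we may take $w=1$.

For the power law, Eq. (11) gives

$$
w=\frac{2}{11}\,\frac{(1+x+x^2/2)^2}{(1+x+x^2)^4}\ \ge\ \frac{2}{11}\,(1+\sqrt2\,x)^{-4}.\tag{21}
$$

The inequality holds because

$$
(1+x+\tfrac12x^2)(1+\sqrt2x)^2-(1+x+x^2)^2=(2\sqrt2-1)x+(2\sqrt2-\tfrac12)x^2+\sqrt2x^3\ge0 .
$$

The right side of Eq. (21) is convex and decreasing in $\rho$. By Jensen's inequality, the average of $w$ is at least the value of this expression at the mean density, however the matter is clustered. This includes any mixture of smooth and particulate components.

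## IV. Effects on the Light Curves of Distant Sources

### A. Two Inequalities

Small-angle scattering delays light and gives pulses a slowly decaying tail, an effect well known from pulsars and X-ray sources [15]. We need a version that makes no assumption about the intrinsic light curve or the unmarked kicks.

Let the source be at comoving distance $D$, and let $r$ be the comoving distance from it. From now on $\omega$ is the observed frequency. We count only the marked kicks in the middle half of the path, $D/4\le r\le3D/4$, and denote their mean number by $\tau_*$. Since $T/\omega$ is unchanged by the expansion, each deflects the ray by a Gaussian angle of variance $v\ge6T_0^2/\omega^2$.

Let $\boldsymbol\theta(r)$ be the direction of a ray and $\bar{\boldsymbol\theta}$ its average along the path. The delay relative to the straight path is

$$
\Delta t=\frac12\int_0^D|\boldsymbol\theta(r)-\bar{\boldsymbol\theta}|^2\,dr .\tag{22}
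$$

Take a ray with at least one marked kick, and let the first be $\boldsymbol\theta_1$, at position $r_1$. Fix the positions and variances of all the kicks, and the values of all the others. The kick adds a step function to $\boldsymbol\theta(r)$, so completing the square in Eq. (22) gives

$$
\Delta t=t_0+\tfrac12\ell\,|\boldsymbol\theta_1-\boldsymbol\theta_c|^2,\qquad \ell=\frac{r_1(D-r_1)}D\ge\frac{3D}{16}.
$$

Here $t_0$ and $\boldsymbol\theta_c$ depend only on the fixed data.

We now integrate the Gaussian distribution of $\boldsymbol\theta_1$ around circles centred on $\boldsymbol\theta_c$. The probability density of the delay vanishes for $t<t_0$, and for $t>t_0$ it is

$$
p(t)=\frac1{\ell v}\exp\Big[-\frac{t-t_0}{\ell v}-\frac{|\boldsymbol\theta_c|^2}{2v}\Big]\,I_0\Big(\frac{|\boldsymbol\theta_c|}{v}\sqrt{\frac{2(t-t_0)}{\ell}}\Big).\tag{23}
$$

The Bessel function $I_0$ is increasing, and $I_0(a)\le e^a$. Moreover,

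$$
\ell v\ge t_*\equiv\frac{9DT_0^2}{8\omega^2}.\tag{24}
$$

It follows that, for all $t$ and all $\Delta>0$,

$$
p(t)\le1/t_*,\qquad p(t+\Delta)\ge e^{-\Delta/t_*}p(t).\tag{25}
$$

Both properties survive averaging over the fixed data.

Let $\mathcal F(I)$ be the fluence received in a time interval $I$ of length $\Delta$. Let $\mathcal F_0$ be the total fluence that would arrive without scattering. Rays with no marked kick carry a fraction $e^{-\tau_*}$ of the light. For an isotropic source, the first property in Eq. (25) then gives

$$
\mathcal F(I)\le\Big(e^{-\tau_*}+\frac{\Delta}{t_*}\Big)\mathcal F_0 .\tag{26}
$$

A finite aperture can only reduce the left side.

The second property is preserved by convolution with any non-negative light curve. The marked light therefore makes a non-positive contribution to $\mathcal F(I)-e^{\Delta/t_*}\mathcal F(I+\Delta)$, where $I+\Delta$ is the next interval. Hence

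$$
\mathcal F(I)-e^{\Delta/t_*}\mathcal F(I+\Delta)\le e^{-\tau_*}\mathcal F_0 .\tag{27}
$$

A rapid decline can thus be supplied only by the exponentially small unmarked component.

Only one kick was varied in this argument. Equation (27) therefore also holds for a beamed source and an imaging detector, provided that neither resolves the angle of a single kick. In that case $\mathcal F_0$ is the largest fluence over directions of emission. For a band of frequencies, $\tau_*$ is taken at the lower edge and $t_*$ at the upper edge.

### B. The Optical Depth

We consider sources at $z\simeq0.9$, for which $H_0D=0.71$. The middle half of the path runs from $z\simeq0.185$ to $z\simeq0.63$. Equation (24) becomes

$$
t_*=2.0\times10^{10}\,(\mathrm{eV}/\omega)^2\ \mathrm s .\tag{28}
$$

The rate in Eq. (19) scales as $(1+z)^9$, and the proper length is $dr/(1+z)$. Using $T_0^4/\rho_\Lambda=1.21\times10^{-4}$ and $T_0/H_0=1.63\times10^{29}$, we find

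$$
\tau_*=6.8\times10^{27}\,(\eta_0\rho_\Lambda)^2\Big(\frac{\omega}{\mathrm{eV}}\Big)^2K,\qquad K=H_0\int_{D/4}^{3D/4}(1+z)^8\,w\,dr .\tag{29}
$$

We assume a typical line of sight, on which the density averaged over stretches much shorter than the Hubble length does not exceed the cosmic mean. At that mean, $\sqrt2\,x=0.325(1+z)^3$. Equation (21) and Jensen's inequality give

$$
K\ge\frac2{11}H_0\int_{D/4}^{3D/4}\left[\frac{(1+z)^2}{1+0.325(1+z)^3}\right]^4dr\ge\frac2{11}\times0.67\times0.354>0.043 .\tag{30}
$$

Here we used the fact that the integrand increases with $z$ over this range.

For particulate matter $w=1$. Since $(1+z)^8$ is convex in $r$, its value at the midpoint $z=0.39$ gives $K\ge4.9$. Collecting these results,

$$
\tau_*\ge2.9\times10^{26}\,\beta^2\,(\omega/\mathrm{eV})^2\qquad\text{(any distribution of matter)},\tag{31}
$$

$$
\tau_*\ge3.3\times10^{28}\,(\eta_0\rho_\Lambda)^2\,(\omega/\mathrm{eV})^2\qquad\text{(particulate matter)}.\tag{32}
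$$

### C. Constraints from Supernovae and GRB 090510

We begin with type Ia supernovae at $z\simeq0.9$ [16], observed at $\omega\simeq1.5$ eV. Equation (18) gives $\Gamma_0/T\lesssim10\,\beta^2(\omega/\mathrm{eV})^2$ along the path, so the Born rate is valid for $|\beta|\lesssim10^{-2}$. Equation (28) gives $t_*\simeq280$ years.

Suppose that $|\beta|\ge10^{-13}$, so that $\tau_*\ge6.5$. Then Eq. (26) allows less than one per cent of the light to arrive in any one year. The supernovae would be more than five magnitudes too faint, whereas they agree with nearby standard candles to well within one magnitude. If $|\beta|$ is so large that the accumulated deflection is not small, Eq. (22) ceases to apply, but then there are no point images at all. We conclude that $|\beta|<10^{-13}$.

In the remaining range the Born rate is valid for gamma rays as well. By Eq. (17), the root-mean-square deflection over the whole path is of order $5\times10^{11}|\beta|$, which is small. A single kick at 100 keV is about $10^{-8}$ rad, so Eq. (27) applies.

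The short burst GRB 090510 has $z=0.903$, and its duration in the Swift BAT instrument was $T_{90}=0.30\pm0.07$ s [17]. Its main peak and two later peaks lie in the interval $I$ from $-0.05$ s to $0.35$ s about the trigger. Its 15–150 keV fluence was $3.4\times10^{-7}\ \mathrm{erg\,cm^{-2}}$, with photon index $0.98$ [18]. The emission during $I$ in the band 100–150 keV therefore has an isotropic-equivalent energy of about $2.5\times10^{50}$ erg.

We take as our observational input that the fluence in this band during the following 0.4 s is less than half that in $I$. This is a generous allowance given the published duration, although we have not re-reduced the data.

At 150 keV we have $t_*=0.89$ s, so $e^{\Delta/t_*}<1.6$. The left side of Eq. (27) then exceeds $0.2\,\mathcal F(I)$. The source must have had an isotropic-equivalent energy in this band of

$$
E\gtrsim5\times10^{49}\,e^{\tau_*}\ \mathrm{erg}.\tag{33}
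$$

For $\tau_*=20$ this is $2\times10^{58}$ erg, or about $10^4$ solar rest masses. It is also $10^5$ times the energy measured from the burst between 10 keV and 30 GeV [17]. We therefore require $\tau_*<20$ at 100 keV, and Eq. (31) gives our main result:

$$
\boxed{\,|\beta|<3\times10^{-18}\,}\tag{34}
$$

For particulate matter, Eq. (32) gives a stronger limit. It holds for any $f$ that is smooth near its vacuum and lies in the weak-scattering regime:

$$
|\eta_0|\rho_\Lambda\simeq2\Lambda\,|f_S(4\Lambda^2)|<3\times10^{-19}.\tag{35}
$$

For the power law this is $|\beta|<3\times10^{-19}$.

These numbers depend only weakly on the astrophysical inputs. The allowed energy enters through the square root of its logarithm. Doubling the mean density along the line of sight would weaken Eq. (34) by less than a factor of two.

## V. Discussion and Conclusions

In Palatini $\mathbf R+f(\mathbf R^{ab}\mathbf R_{ab})$ gravity the light cones respond algebraically to the fluctuating stress of the CMB. We have calculated the resulting scattering, Eqs. (15)–(18), and bounded it from below in smooth matter, Eqs. (20) and (21). Combined with the inequalities (26) and (27), this lowers the limit on the power-law model from $|\beta|\lesssim10^{-5}$ to $|\beta|<3\times10^{-18}$. Neither a compensating anisotropic stress nor the particulate nature of matter removes the effect.

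The speed of gravitational waves gives a weaker limit. These waves propagate on $q_{ab}$ [9], so their speed differs from that of light by the mean of $N_0$. By Eq. (12), this is $-0.18\,\beta$ in smooth matter at the present mean density. It is $\frac43\eta_0\rho_\gamma\simeq-10^{-4}\beta$ if only the CMB is present. The limit of about $3\times10^{-15}$ from GW170817 [19] then gives $|\beta|\lesssim2\times10^{-14}$ and $3\times10^{-11}$ respectively. Equations (34) and (35) are stronger by about four and eight orders of magnitude.

Collider analyses [5, 7, 8] expand the theory in powers of the stress tensor about the vacuum. Taken at face value they would give far smaller numbers, but that expansion fails for the present model. The function $S_m^\beta$ has branch points at $|\rho|=2\rho_\Lambda$, and at higher densities the metric deformation falls as $\beta\rho_\Lambda/\rho$. The hydrogen test of Ref. [6] has a precision of about $10^{-15}$ at densities above $10^{-8}\ \mathrm{g\,cm^{-3}}$. There the deformation is of order $10^{-21}|\beta|$ or less. Our calculation, by contrast, stays within the weak-field range of the theory.

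The result has three limitations. First, it is a bound on the classical theory, obtained in the radiative-transfer approximation. Second, it is an exclusion based on the inputs stated in Sec. IV, and does not carry a statistical confidence level. Third, we have not treated strong scattering, $|\beta|\gtrsim10^{-2}$. At that value the mean free path of optical light in empty space is already below 100 m.

Finally, the argument for particulate matter used only the form $q^{ab}\propto g^{ab}+\eta_0t^{ab}$. Covariance requires this form in any Palatini theory built from the symmetric Ricci tensor, near a regular vacuum. The limit on $\eta_0$ in Eq. (35) therefore applies to that whole class. It places no restriction on Palatini $f(\mathbf R)$ gravity, for which $\eta_0=0$.

## Appendix

Here we derive Eqs. (15) and (16). To the order required, the CMB is a free, unpolarized Gaussian Maxwell field.

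The vector $\mathbf G=\mathbf E+i\mathbf B$ satisfies $i\partial_t\mathbf G=\nabla\times\mathbf G$, and

$$
W=G_1+iG_2,\qquad \bar V=G_1-iG_2,\qquad Z=G_3 .
$$

Consider a mode with wave vector $(k_1,k_2,k_3)$ and frequency $k_0=\pm(k^2+k_3^2)^{1/2}$, where $k^2=k_1^2+k_2^2$. The two signs correspond to the two helicities. With $\nu=k_0-k_3$, the field equation gives

$$
(k_0+k_3)W=(k_1+ik_2)Z,\qquad \nu\bar V=-(k_1-ik_2)Z .
$$

Since $(k_0+k_3)\nu=k^2$, these become

$$
Z=\xi W,\qquad \bar V=-\xi^2W,\qquad \xi=(k_1-ik_2)/\nu .\tag{A1}
$$

The mode has $|k_0|=(\nu^2+k^2)/2|\nu|$, and its energy density is

$$
U=\tfrac14(1+|\xi|^2)^2|W|^2=(k_0/\nu)^2|W|^2 .
$$

Each helicity carries energy density $|k_0|\,n\,d^2k\,dk_3/(2\pi)^3$, and $dk_3=|k_0/\nu|\,d\nu$. Along the ray $t=x_3=s$ we therefore have

$$
W(s,\mathbf b)=\int_{-\infty}^{\infty}d\nu\int d^2k\;a(\nu,\mathbf k)\,e^{i(\mathbf k\cdot\mathbf b-\nu s)} .
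$$

The amplitudes $a$ are independent circular Gaussian variables with power spectrum

$$
P(\nu,\mathbf k)=\frac{|\nu|\,n(|\nu|,\mathbf k)}{(2\pi)^3}.\tag{A2}
$$

As a check, integrating Eq. (A2) gives $\langle|W|^2\rangle=4\pi^2T^4/45=\frac43\rho_\gamma$.

By Eqs. (12) and (A1), the coefficient of $a\bar a'$ in $N_0$ is

$$
\eta\Big[1-\frac\gamma4(1+2\zeta+2\zeta^2)\Big],\qquad\zeta=\xi\bar\xi' .
$$

Wick's theorem gives one contraction in the covariance of $N_0$. The integrals in Eq. (13) then set $\nu'=\nu$ and $\mathbf k'=\mathbf k-\mathbf Q$. The helicity-preserving rate is

$$
2\pi\omega^2\eta^2\int_{-\infty}^\infty d\nu\int d^2k\;P(\nu,\mathbf k)\,P(\nu,\mathbf k')\,\Big|1-\frac\gamma4(1+2\zeta+2\zeta^2)\Big|^2 .\tag{A3}
$$

The coefficient of $aa'$ in $\bar N_1$ is $-\frac14\eta\gamma\,\xi^2\xi'^2$. There are now two contractions, and the integrals set $\nu'=-\nu$ and $\mathbf k+\mathbf k'=\pm\mathbf Q$. Both $P$ and $|\xi|$ are even in $\nu$ and in $\mathbf k$. The helicity-changing rate is therefore Eq. (A3) with the last factor replaced by $2(\gamma/4)^2|\zeta|^4=\gamma^2|\zeta|^4/8$.

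The covariance of $N_0$ with $N_1$ vanishes, because it contains unequal numbers of $a$ and $\bar a$. The matrix in Eq. (13) is thus a multiple of the identity. Adding the two rates and using their symmetry under $\nu\to-\nu$ gives Eqs. (15) and (16).

## References

[1] G. Allemandi, A. Borowiec and M. Francaviglia, Phys. Rev. D **70**, 103503 (2004).

[2] B. Li, J. D. Barrow and D. F. Mota, Phys. Rev. D **76**, 104047 (2007), arXiv:0707.2664.

[3] T. Koivisto and H. Kurki-Suonio, arXiv:astro-ph/0509422; T. Koivisto, Phys. Rev. D **73**, 083517 (2006).

[4] T. Koivisto, arXiv:0706.0974.

[5] É. É. Flanagan, Phys. Rev. Lett. **92**, 071101 (2004).

[6] B. Li, D. F. Mota and D. J. Shaw, Phys. Rev. D **78**, 064018 (2008), arXiv:0805.3428; arXiv:0801.0603.

[7] A. Delhom-Latorre, G. J. Olmo and M. Ronco, arXiv:1709.04249; G. Ventagli, P. Pani and T. P. Sotiriou, arXiv:2306.12350.

[8] J. Beltrán Jiménez, A. Delhom, G. J. Olmo and D. Rubiera-Garcia, arXiv:2104.01647; J. Ellis, N. E. Mavromatos and T. You, arXiv:1703.08450.

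[9] J. Beltrán Jiménez, L. Heisenberg and G. J. Olmo, JCAP **06** (2015) 026; S. Jana, G. K. Chakravarty and S. Mohanty, Phys. Rev. D **97**, 084011 (2018).

[10] V. I. Afonso, G. J. Olmo and D. Rubiera-Garcia, Phys. Rev. D **97**, 021503 (2018); A. Delhom, G. J. Olmo and E. Orazi, JHEP **11** (2019) 149.

[11] R. Svensson and A. A. Zdziarski, Astrophys. J. **349**, 415 (1990); *Photon-photon scattering and tests of gauge invariance*, arXiv:1207.6996.

[12] G. Gancedo Crespo, R. Arjona, A. De Felice and S. Nesseris, arXiv:2612.05995; A. De Felice, L. Heisenberg, G. J. Olmo and C. Pastor-Marcos, arXiv:2607.26141.

[13] Planck Collaboration, Astron. Astrophys. **641**, A6 (2020); D. J. Fixsen, Astrophys. J. **707**, 916 (2009).

[14] L. Ryzhik, G. Papanicolaou and J. B. Keller, Wave Motion **24**, 327 (1996); L. Borcea and J. Garnier, arXiv:1510.06279.

[15] I. P. Williamson, Mon. Not. R. Astron. Soc. **157**, 55 (1972); C. Alcock and S. Hatchett, Astrophys. J. **222**, 456 (1978).

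[16] A. G. Riess *et al.*, Astrophys. J. **607**, 665 (2004).

[17] M. De Pasquale *et al.*, Astrophys. J. Lett. **709**, L146 (2010), arXiv:0910.1629.

[18] T. N. Ukwatta *et al.*, GCN Circular 9337 (2009); Swift GRB Table, entry for GRB 090510.

[19] B. P. Abbott *et al.*, Astrophys. J. Lett. **848**, L13 (2017).
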